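\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arc}[1]{\gamma_{#1}}
\newcommand{\bdry}{\partial}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Counting Alternating Quadrisecants of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10}
\keywords{Knots, quadrisecants, essential secants, genus, unknotting number}

\begin{abstract}
Denne proved that every nontrivial tame knot in $\R^3$ has an alternating
quadrisecant. We show that the number of them grows with the complexity of
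the knot. Every tame knot of genus $g$ has at least $g/2$ essential
alternating quadrisecants; in particular essential ones always exist, as
Denne conjectured. A generic knot has at least $g$ essential alternating
quadrisecants, and at least $u$ alternating quadrisecants, where $u$ is its
unknotting number. For each $n$ we construct a polygon with $g=u=n$ and
exactly $2n$ alternating quadrisecants, so linear growth is best possible.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

By a \emph{knotted curve} we mean an oriented simple closed curve in $\R^3$
which is tame and nontrivially knotted. No smoothness or rectifiability is
assumed. A quadrisecant consists of four collinear points of the curve. It
is alternating if the points, named $abcd$ along the line, occur in the
order $acbd$ along the curve. Whenever we count quadrisecants, $abcd$ and
$dcba$ are regarded as the same.

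The subject begins with E.~Pannwitz~\cite{Pann}, who showed in 1933 that
generic knotted polygons have quadrisecants. She bounded their total number
from below in terms of the singularities of spanning disks. H.R.~Morton and
D.M.Q.~Mond~\cite{MM} treated generic smooth curves. G.~Kuperberg~\cite{Kup}
obtained a quadrisecant of every knotted curve, introducing for this purpose
the secants now called essential. These results do not specify the order of
the four points. Alternating quadrisecants appear in the work of
C.~Schmitz~\cite{Schm} on total curvature, and their existence was
conjectured in~\cite{CKKS}. E.~Denne~\cite{Den} proved that every knotted
curve has one. For curves of finite total curvature she showed,
using~\cite{DS}, that it can be taken to be essential, which is the property
needed for the ropelength bound of~\cite{DDS}. She conjectured that
essential quadrisecants exist for all knotted curves.

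Less is known about the number of alternating quadrisecants. R.~Budney,
J.~Conant, K.~Scannell and D.~Sinha~\cite{BCSS} expressed the second Conway
coefficient $a_2$ of a generic knot as a signed count of some of them, so
such a knot has at least $|a_2|$. This bound vanishes for knots of
arbitrarily large genus and unknotting number, for instance for a connected
sum of $n$ trefoils and $n$ figure-eight knots. In a 2016 survey
\cite[\S2.3]{Survey}, Denne posed the counting problem and announced a lower
bound by the unknotting number as work in progress. We know of no published
proof.

Our Main Theorem says that \emph{every knotted curve of genus $g$ has at
least $g$ essential alternating quadrisecants, if the degenerate ones are
counted twice}. So there are always at least $g/2$ of them, which settles
Denne's conjecture, and generically there are at least $g$. The same method
proves the announced bound: a generic polygonal or smooth knot with
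unknotting number $u$ has at least $u$ alternating quadrisecants. We also
construct polygons with $g=u=n$ and exactly $2n$ alternating quadrisecants.
The two generic bounds are therefore optimal to within a factor of two. We
have not determined the best constant.

Like Schmitz and Denne, we consider for each secant $ab$ the ray which
continues it beyond $b$, and we sort the points where this ray meets the
knot into two kinds according to their cyclic order. Both kinds occur on one
ray only at an alternating quadrisecant. That inessential intersections may
be ignored is an idea of Kuperberg, and that punctures of a spanning disk
give lower bounds goes back to Pannwitz. Two things are new. First, we record
the ray as an element of a metric space built from the knot group. This can
be done on the given curve, without approximating it by generic ones.
Second, we show that the two kinds of trisecant can be separated at a cost
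of one unit for each generic point where they meet. D.~Gabai's theorem on
singular surfaces~\cite{Gab} bounds the total cost from below.

Section~\ref{sect:secants} gives the definitions and the precise statements,
and Section~\ref{sect:generic} checks that generic polygons have no
degenerate alternating quadrisecants. Section~\ref{sect:ess} introduces a
convenient strengthening of the notion of essential secant. The counting
principle is Proposition~\ref{prop:count} in Section~\ref{sect:count}.
Section~\ref{sect:tri} relates trisecants to the knot group, and
Section~\ref{sect:main} proves the Main Theorem. The unknotting number is
treated in Section~\ref{sect:unknot} and the examples in
Section~\ref{sect:examples}.

\section{Secants and quadrisecants}\label{sect:secants}

Let $K$ be a knotted curve. For distinct $a,b\in K$ we write $\arc{ab}$ for
the closed arc of $K$ running from $a$ to $b$, and $\overline{ab}$ for the
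straight segment. The notions of quadrisecant and essential secant below are
those of~\cite{Den}.

\begin{definition}
An \emph{alternating quadruple} consists of four distinct points
$a,b,c,d\in K$, lying in this order on a line, such that $\{a,b\}$ separates
$c$ from $d$ on $K$. It is an \emph{alternating quadrisecant} if no two of
the points lie on a common straight subarc of $K$.
\end{definition}

In an alternating quadruple the segment $\overline{ab}$ cannot lie in $K$,
since it would then be $\arc{ab}$ or $\arc{ba}$ and would contain $c$ or $d$.
The same applies to $\overline{cd}$. Thus an alternating quadruple is a
quadrisecant unless $\overline{bc}\subset K$.

\begin{definition}
A secant $bc$ is \emph{essential} if the following holds for each of the two
arcs $\gamma$ of $K$ between $b$ and $c$. There are tame arcs $\beta$ from
$b$ to $c$, arbitrarily $C^0$-close to $\overline{bc}$ and meeting $K$ only
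in their ends, such that the parallel of $\gamma\cup\beta$ having linking
number zero with $K$ is not null-homotopic in $\R^3\setm K$. An alternating
quadrisecant $abcd$ is \emph{essential} if $bc$ is essential.
\end{definition}

Next we say which quadrisecants are nondegenerate.

\begin{definition}
A line $\ell$ is \emph{transverse} to $K$ at $p\in K\cap\ell$ if, in some
affine coordinates $(x_1,x_2,x_3)$ with origin $p$ and with $\ell$ as
$x_3$-axis, $K$ is given near $p$ by a Lipschitz graph
$t\mapsto(t,k_2(t),k_3(t))$. An alternating quadruple is \emph{regular} if
its line is transverse to $K$ at its four points and meets $K$ nowhere else.
\end{definition}

For example, a line is transverse to a $C^1$ curve wherever it is not
tangent to it. A regular quadruple is always a quadrisecant. We can now
state the results.

\begin{maintheorem}
Let $K$ be a knotted curve of genus $g$. Let $N$ be the number of its
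essential alternating quadrisecants, and let $N_0$ be the number of these
which are not regular. Then
\[
N+N_0\ge g.
\]
In particular $N\ge g/2$, and every knotted curve has an essential
alternating quadrisecant.
\end{maintheorem}

We call a curve \emph{piecewise smooth} if it consists of finitely many
regular $C^2$ arcs and turns through an angle less than $\pi$ at each corner.

\begin{theorem}\label{thm:unknot}
Let $K$ be a piecewise smooth knotted curve, all of whose alternating
quadruples are regular. Then the number of alternating quadrisecants of $K$
is at least its unknotting number.
\end{theorem}

\begin{theorem}\label{thm:examples}
For each $n\ge1$ there is a polygonal knot of genus $n$ and unknotting number
$n$ with exactly $2n$ alternating quadruples, all of them regular.
\end{theorem}

Transversality will be used through the following lemma. A \emph{box} about
a point of $K$ is a parallelepiped centered there which meets $K$ in a single
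arc, this arc being a graph over the first coordinate, with its ends on two
opposite faces and its other points in the interior.

\begin{lemma}\label{lem:side}
Let $\ell$ be transverse to $K$ at $p$. There are arbitrarily small boxes $C$
about $p$, and for each of them a continuous function $r$ on the lines near
$\ell$, with the following properties.
\begin{enumerate}
\item A line $\ell'$ near $\ell$ meets $K\cap C$ exactly when $r(\ell')=0$.
\item If $r(\ell')\ne0$, the arcs $K\cap C$ and $\ell'\cap C$ form a tangle
with one crossing, and the sign of $r(\ell')$ determines which is on top.
\item There are arbitrarily small neighborhoods of $\ell$ in which the sets
$\{r>0\}$ and $\{r<0\}$ are path connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a Lipschitz constant for $k_2$ and $k_3$. For small
$\alpha$ the inequalities $|x_1|\le\alpha$ and
$|x_2|,|x_3|\le2\Lambda\alpha$ define a box $C$. A line near $\ell$ has
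equations $x_i=p_i+q_ix_3$ for $i=1,2$, with small coefficients. The map
$t\mapsto p_1+q_1k_3(t)$ is a contraction of $[-\alpha,\alpha]$. Its fixed
point $t_*$ depends continuously on $(p_1,q_1)$ and gives the only crossing
in the projection to the $x_1x_3$-plane. Put
$r=p_2+q_2k_3(t_*)-k_2(t_*)$. Then (1) and (2) hold, and (3) holds because
$(p_1,q_1,q_2,r)$ are local coordinates on the space of lines.
\end{proof}

We call $r$ the \emph{side function} at $p$.

\section{Generic polygonal knots}\label{sect:generic}

\begin{definition}
A closed polygon is \emph{generic} if no three of its vertices are collinear,
no four are coplanar, and:
\begin{enumerate}
\item[(G1)] the doubly ruled surface spanned by three pairwise skew edges
contains no vertex other than their endpoints;
\item[(G2)] no line meets the polygon in five or more components.
\end{enumerate}
\end{definition}

These conditions are among those imposed in \cite[\S3]{Den}, and they hold on
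an open dense set of $n$-gons.

\begin{lemma}\label{lem:generic}
Let $K$ be a generic polygon.
\begin{enumerate}
\item A line containing an edge meets $K$ only in that edge.
\item No line through a vertex $v$ meets three edges not incident to $v$.
\item Every alternating quadruple is regular, and its line contains no vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of (1) gives three collinear or four coplanar vertices. In (2) the
three edges cannot be pairwise skew, by (G1), so two of them share a vertex
$v'$. If the line misses $v'$, it lies in the plane of these two edges, and
so does $v$. If it contains $v'$, then $v$, $v'$ and the third edge are
coplanar. Both are impossible. By (1), the line of an alternating quadruple
contains no edge, so it meets each edge at most once. By (2) it contains no
vertex, and by (G2) it has no fifth point on $K$. This proves (3).
\end{proof}

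The Main Theorem and Theorem~\ref{thm:unknot} thus have the following
consequence.

\begin{corollary}\label{cor:generic}
Let $K$ be a knotted curve of genus $g$ and unknotting number $u$. Suppose
that $K$ is a generic polygon, or a regular $C^2$ curve with no five
collinear points and no tangent line meeting it in four points. Then $K$ has
at least $\max(g,u)$ alternating quadrisecants, and at least $g$ of them are
essential.
\end{corollary}

\section{Essential secants}\label{sect:ess}

Let $K$ be any knotted curve, parametrized by $\R/\Z$, and put
$M=\R^3\setm K$. Since $K$ is tame, it has an open neighborhood $V$ which we
identify with $\R/\Z\times\R^2$ in such a way that $K(t)=(t,0)$. A
\emph{block} is a set $I\times\R^2\subset V$, where $I$ is a proper open arc.
At each point of $V\setm K$ there is a positively oriented \emph{meridian},
the circle about the origin in its $\R^2$ fiber. If $W$ is a block, the
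fundamental group of $W\setm K$ at any point is generated by the meridian at
that point.

Distances between paths are uniform distances, with the infimum taken over
monotone reparametrizations. By tameness, every path is a limit of paths
in~$M$.

\begin{definition}
A path $\beta$ in $M$ with both ends in $V\setm K$ is \emph{neutral} if
transport along $\beta$ takes the meridian at one end to the meridian at the
other, up to based homotopy in $M$. A pair $bc$ of points of $K$ is
\emph{strongly essential} if $\overline{bc}$ is a limit of paths which are
not neutral.
\end{definition}

Paths in $V\setm K$ are neutral. Attaching such paths to the ends of $\beta$
does not affect whether $\beta$ is neutral. Neither does a homotopy in $M$
which keeps the ends in~$V$.

\begin{lemma}\label{lem:strong}
Strongly essential pairs have the following properties.
\begin{enumerate}
\item They form a closed subset of $K\times K$.
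\item There is $\delta>0$ such that every strongly essential pair satisfies
$|b-c|\ge\delta$ and $\overline{bc}\not\subset K$.
\item A strongly essential pair is an essential secant.
\item If $bc$ is strongly essential and $\overline{bc}\cap K=\{b,c\}$, then
all nearby pairs are strongly essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A segment depends continuously on its ends, and the closure of the set of
non-neutral paths is closed.

(2) If $\overline{bc}\subset V$, then all nearby paths in $M$ lie in
$V\setm K$ and are neutral. This applies to segments contained in $K$, and by
compactness to all sufficiently short segments.

(3) Take a non-neutral path $\beta$ close to $\overline{bc}$. Join its ends to
$b$ and $c$ by short arcs in $V$ which otherwise miss $K$. Put the result in
general position, in a PL structure on $\R^3$ for which $K$ is polygonal.
This gives a tame arc $\beta'$ close to $\overline{bc}$, meeting $K$ only in
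its ends. For either arc $\gamma$ of $K$, any parallel of $\gamma\cup\beta'$
is freely homotopic in $M$ to a loop $\beta\sigma$, with $\sigma$ a path in
$V\setm K$. If this loop were null-homotopic, $\beta$ would be homotopic to
$\sigma^{-1}$ with fixed ends, and so would be neutral.

(4) Remove from $\overline{bc}$ two short end segments lying in $V$, leaving
a segment $\beta_0\subset M$. A path in $M$ close to $\overline{bc}$ consists
of two end pieces in $V\setm K$ and a middle piece which is linearly
homotopic to $\beta_0$ in $M$, with ends staying in $V$. So it is neutral
exactly when $\beta_0$ is. Hence all paths in $M$ sufficiently close to
$\overline{bc}$ are non-neutral, and (4) follows.
\end{proof}

\section{A counting principle}\label{sect:count}

Denne's proof uses a curve which separates two disjoint sets of trisecants.
In this section we allow the two sets to meet in finitely many points, and
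estimate the cost of getting past these points.

Let $Q$ be a convex polygon in the plane whose boundary is divided into four
consecutive closed arcs $J_0,J_A,J_1,J_B$. Let $A,B\subset Q$ be compact sets
with $A\cap B$ finite and
\begin{equation}\label{eq:sides}
A\cap\bdry Q\subset J_A\setm(J_0\cup J_1),\qquad
B\cap\bdry Q\subset J_B\setm(J_0\cup J_1).
\end{equation}
Let $X$ be a set with an integer-valued metric $\dist$, and let
$\varphi\colon Q\setm(A\cup B)\to X$ be locally constant. Then $\varphi$ takes
a single value $\xi_0$ on $J_0$ and a single value $\xi_1$ on $J_1$.

\begin{definition}
A point $z\in A\cap B$ is \emph{ordinary} if on some neighborhood of $z$
there are continuous real functions $r_A$ and $r_B$ such that:
\begin{enumerate}
\item $r_A$ vanishes on $A$, $r_B$ vanishes on $B$, and $z$ is their only
common zero;
\item if neither function vanishes at $z'$ or at $z''$, then
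$\dist(\varphi(z'),\varphi(z''))$ is at most the number of functions among
$r_A,r_B$ whose signs at $z'$ and $z''$ differ.
\end{enumerate}
\end{definition}

The values of $\varphi$ near an ordinary point may be at distance two from
each other. Nevertheless such a point costs only one.

\begin{proposition}\label{prop:count}
Suppose that each $z\in A\cap B$ is given an integer weight $\omega(z)\ge0$,
and that either $z$ is ordinary and $\omega(z)=1$, or any two values of
$\varphi$ in some neighborhood of $z$ are at distance at most $\omega(z)$.
Then
\[
\dist(\xi_0,\xi_1)\le\sum_{z\in A\cap B}\omega(z).
\]
\end{proposition}

\begin{proof}
The points of $A\cap B$ are interior to $Q$. Choose disjoint closed round
disks $D_z$ about them, inside the given neighborhoods and the interior of
$Q$. Let $\Sigma$ be $Q$ with the interiors of these disks removed. Let $A'$
be the union of $A\cap\Sigma$, of $J_A$, and of the zeros of $r_A$ on
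$\bdry D_z$ for the ordinary points $z$. Define $B'$ likewise. These are
disjoint compact sets. Choose a smooth function $h$ which is negative on $A'$
and positive on $B'$. After adding a small constant, we may assume that its
zero set is a smooth curve, cut out transversely, which is transverse to
$\bdry\Sigma$ and misses the corners.

The zero set of $h$ in $\Sigma$ consists of finitely many circles and arcs,
and $\varphi$ is constant on each. Orient them as the boundary of $\{h\le0\}$.
For an end $e$ of an arc, put $\sgn e=1$ if it is terminal and $\sgn e=-1$ if
it is initial. In the free abelian group on $X$ we have
$\sum_e(\sgn e)[\varphi(e)]=0$. The signs alternate along each component of
$\bdry\Sigma$, so they sum to zero on each component. There are no ends on
$J_A$ or $J_B$, and there is an odd number on each of $J_0$ and $J_1$.
Reversing all signs if necessary, we obtain
\begin{equation}\label{eq:flow}
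[\xi_1]-[\xi_0]=\sum_z\nu_z,\qquad\text{where}\quad
\nu_z=\sum_{e\in\bdry D_z}(\sgn e)[\varphi(e)].
\end{equation}
The coefficients of each $\nu_z$ sum to zero.

We claim that if $\xi$ has a positive and $\xi'$ a negative coefficient in
$\nu_z$, then $\dist(\xi,\xi')\le\omega(z)$. Only the ordinary case needs
proof. Label each end on $\bdry D_z$ by the pair of signs of $r_A$ and $r_B$
there. The value of $\varphi$ depends only on the label. Let
$n_{++},n_{+-},n_{-+},n_{--}$ be the sums of $\sgn e$ over the ends with the
four labels. The arcs of $\bdry D_z$ on which $h\ge0$ match the ends in
pairs with opposite $\sgn e$, and $r_A$ has no zero on these arcs. Hence
$n_{++}+n_{+-}=n_{-+}+n_{--}=0$. The arcs on which $h\le0$ similarly give
$n_{++}+n_{-+}=0$. So either $\nu_z=0$, or all four labels occur and
\[
\nu_z=n_{++}\bigl([\varphi_{++}]+[\varphi_{--}]
-[\varphi_{+-}]-[\varphi_{-+}]\bigr),
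\]
where $\varphi_{\pm\pm}$ are the corresponding values. The labels of a
positive term and a negative term differ in just one place, which proves the
claim.

Put $f(\xi)=\dist(\xi_0,\xi)$, and let $j$ be an integer with
$1\le j\le f(\xi_1)$. Sum the coefficients in \eqref{eq:flow} over the set
$\{f\ge j\}$. The left side gives $1$, so some $\nu_z$ gives a positive
number. This $\nu_z$ has a positive coefficient at some $\xi$ and a negative
coefficient at some $\xi'$ with $f(\xi')<j\le f(\xi)$. By the claim, the
maximum of $f$ over the positive terms of $\nu_z$ exceeds its minimum over
the negative terms by at most $\omega(z)$. So a given $z$ serves at most
$\omega(z)$ values of $j$, and $f(\xi_1)\le\sum\omega(z)$.
\end{proof}

\section{Trisecants and the knot group}\label{sect:tri}

We return to the notation of Section~\ref{sect:ess}. Choose a base point
$o\in V\setm K$ in the fiber over $0$, and put $G=\pi_1(M,o)$. Let $\mu\in G$
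be the meridian at $o$, and let $\lambda$ be the class of the loop
$\R/\Z\times\{\text{point}\}$ through $o$. Call an element of $G$ a
\emph{twist} if it is conjugate to a power of $\mu$. Let $X$ be the set of
cosets $\langle\mu\rangle w$, and let $\dist(\xi,\xi')$ be the least $k$ such
that $\xi'=\xi y_1\cdots y_k$ with twists $y_i$. The twists generate $G$, so
this is a metric. As $\lambda$ commutes with $\mu$, it acts on $X$ from the
left.

We need the following theorem of Gabai \cite[Corollary~6.18]{Gab}. If $Y$ is
a compact oriented $3$-manifold, $F$ is a compact connected oriented surface,
and a map $(F,\bdry F)\to(Y,\bdry Y)$ represents a class in $H_2(Y,\bdry Y)$,
then $\max(0,-\chi(F))$ is at least the Thurston norm of that class. When $Y$
is the exterior of a knot of genus $g\ge1$, the norm of a generator is
$2g-1$; see~\cite{Thu}.

\begin{lemma}\label{lem:genus}
If $K$ has genus $g$, then $\dist(\xi,\lambda\xi)\ge2g$ for all $\xi\in X$.
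\end{lemma}

\begin{proof}
Let $\xi=\langle\mu\rangle w$ and $k=\dist(\xi,\lambda\xi)$. Then
$\mu^j\lambda=wy_1\cdots y_kw^{-1}$ for some $j$, so $\mu^j\lambda$ is a
product of $k$ twists. This relation gives a map of a sphere with $k+1$ holes
to the exterior $Y$ of $K$ in $S^3$. One boundary circle goes to the curve
$\mu^j\lambda$ on $\bdry Y$, and the others go to multiples of the meridian
on $\bdry Y$. The total boundary runs once along $K$, so the map represents a
generator of $H_2(Y,\bdry Y)$. Thus $\max(0,k-1)\ge2g-1\ge1$.
\end{proof}

Fix a closed round ball containing $K$, let $E$ be its complement, and let
$L$ exceed its diameter. Consider pairs $z=(a,b)$ of real numbers with
$b-1<a<b$. We use the same letters for the corresponding points of $K$. The
\emph{ray} $\rho_z$ is the segment of length $L$ which starts at $b$ and
points directly away from $a$. It ends in $E$ and depends continuously
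on~$z$.

Fix a path in $M$ from $E$ to $o$. A path $\beta$ in $M$ close to $\rho_z$
determines an element $[\beta]\in X$ as follows. Travel in $V\setm K$ from $o$
to the start of $\beta$, along a path whose first coordinate lifts to a path
in $\R$ from $0$ to a number near $b$. Then follow $\beta$, and return to $o$
through $E$ and along the fixed path. Since $E$ is simply connected, the class
of this loop is well defined up to a power of $\mu$ on the left. Replacing
$(a,b)$ by $(a+1,b+1)$ replaces $[\beta]$ by $\lambda[\beta]$.

\begin{definition}
A point $c\in K\cap\rho_z$ is a \emph{strong point} of $z=(a,b)$ if $bc$ is
strongly essential. Let $m(z)$ be the number of strong points. Let $T^s$ be
the set of $z$ with a strong point on $\arc{ba}$, and $T^d$ the set of $z$
with a strong point on $\arc{ab}$.
\end{definition}

These are the analogues of Denne's sets of essential trisecants of same and
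different order. They are closed, by Lemma~\ref{lem:strong}(1) and the
compactness of $K$. Their union is the set where $m(z)\neq0$. In the next
lemma $K\cap\rho_z$ is allowed to be infinite.

\begin{lemma}\label{lem:jump}
If $m(z)$ is finite, there is $\eps>0$ such that
$\dist([\beta],[\beta'])\le m(z)$ for all paths $\beta,\beta'$ in $M$ at
distance less than $\eps$ from $\rho_z$.
\end{lemma}

\begin{proof}
Each component of $K\cap\rho_z$ is a point or a straight subarc of $K$, and
so lies in a block. It has a neighborhood in $\rho_z$ which is a segment in
that block whose ends, other than $b$, are not on $K$. By compactness we can
cut $\rho_z$, at points not on $K$, into consecutive segments
$\rho^0,\dots,\rho^n$, each of which misses $K$ or lies in a block. For every
$i>0$ such that $\rho^i$ meets $K$ but has no strong point, choose
$c_i\in K\cap\rho^i$. Take $\eps$ so small that the following hold.
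\begin{itemize}
\item The $\eps$-balls about the cut points lie in $M$, and the $\eps$-ball
about the far end of $\rho_z$ lies in $E$.
\item The $\eps$-neighborhood of $\rho^i$ lies in $M$ if $\rho^i$ misses $K$,
and otherwise lies in a block $W_i$.
\item All paths in $M$ at distance less than $\eps$ from one of the segments
$\overline{bc_i}$ are neutral.
\end{itemize}

By inserting short straight detours we may assume that $\beta$ and $\beta'$
pass through the cut points and end at the end of $\rho_z$. Each then
consists of $n+1$ pieces, the $i$th at distance less than $\eps$ from
$\rho^i$. Change $\beta$ into $\beta'$ one piece at a time.

Changing piece $0$ does not affect the coset, since both versions lie in
$W_0\setm K$. Nor does changing piece $i$ if $\rho^i$ misses $K$. In the
remaining cases both versions lie in $W_i\setm K$ and have the same ends. Up
to homotopy, the change inserts a power of the meridian at any point we
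choose on the $i$th piece. It therefore multiplies the coset on the right by
a twist. If $\rho^i$ has no strong point, make the insertion at the point
corresponding to $c_i$. The part of the current path before this point is
within $\eps$ of $\overline{bc_i}$, and so is neutral. The inserted loop can
thus be moved to the start, where it becomes a power of $\mu$ and does not
alter the coset. Hence at most $m(z)$ of the changes have any effect.
\end{proof}

For $z\notin T^s\cup T^d$ we may now define $\varphi(z)=[\beta]$, where
$\beta$ is any path in $M$ sufficiently close to $\rho_z$. If $z'$ is near
$z$, then paths close to $\rho_{z'}$ are close to $\rho_z$. So
Lemma~\ref{lem:jump} gives the following.

\begin{corollary}\label{cor:phi}
The function $\varphi$ is locally constant. If $m(z)$ is finite, then any two
values of $\varphi$ in a small neighborhood of $z$ are at distance at most
$m(z)$. \qed
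\end{corollary}

\begin{lemma}\label{lem:weights}
Suppose that $K$ has finitely many essential alternating quadrisecants. Let
$z=(a,b)\in T^s\cap T^d$, and let $n(z)$ be the number of them which can be
written with $a,b$ as their first two points. Then $n(z)\ge1$ and
$m(z)\le2n(z)$. If one of these quadrisecants is regular, then $n(z)=1$ and
$z$ is ordinary with respect to $A=T^s$, $B=T^d$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $z$ have $m_s\ge1$ strong points on $\arc{ba}$ and $m_d\ge1$ on
$\arc{ab}$. None of them is $a$ or $b$. One point of each kind, together with
$a$ and $b$, forms an alternating quadruple whose middle pair is strongly
essential. By Lemma~\ref{lem:strong}(2) and (3), this is an essential
alternating quadrisecant. Thus $1\le m_sm_d\le n(z)$, and
$m(z)=m_s+m_d\le2n(z)$.

Now suppose that $abcd$ is regular. Then $K\cap\rho_z=\{b,c,d\}$, both $c$
and $d$ are strong, and $n(z)=1$. For $z'=(a',b')$ near $z$, evaluate the
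side functions at $c$ and $d$ on the line through $a'$ and $b'$. Call the
results $r_A(z')$ and $r_B(z')$, where $r_A$ belongs to the point on
$\arc{ba}$. A strong point of $z'$ is at distance at least $\delta$ from
$b'$, so it is close to $c$ or $d$. Hence $r_A$ vanishes on $T^s$ and $r_B$
vanishes on $T^d$. By Lemma~\ref{lem:strong}(4), a common zero near $z$ gives
an essential alternating quadrisecant. These are finite in number, so $z$ is
an isolated common zero.

Let $z'$ and $z''$ be points near $z$ at which $r_Ar_B\ne0$. Their rays meet
$K$ only near $b$, so we can compute $\varphi(z')$ and $\varphi(z'')$ from
paths which agree with these rays away from $b$. Run the proof of
Lemma~\ref{lem:jump}, taking the pieces at $c$ and $d$ to be the parts of
$\rho_z$ in two small boxes. Only these two pieces can change the coset, each
by one twist. If the side function at $c$ has the same sign at $z'$ and
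$z''$, then by Lemma~\ref{lem:side}(3) the two pieces at $c$ are homotopic in
$M$, with their ends staying near the cut points. In that case they cause no
change. The same holds at $d$, so $z$ is ordinary.
\end{proof}

\section{Main result}\label{sect:main}

\begin{proof}[Proof of the Main Theorem]
We may assume that $N$ is finite. Parametrize $K$ so that $K(0)$ is an
extreme point of its convex hull. With $\delta$ as in Lemma~\ref{lem:strong},
choose $\eta\in(0,1/2)$ so that every subarc of parameter length $\eta$ has
diameter less than $\delta$. Consider the parallelogram
\[
Q=\{(a,b): 0\le b\le1,\ \ b-1+\eta\le a\le b-\eta\}.
\]
Let $J_0$, $J_1$, $J_A$ and $J_B$ be its sides $b=0$, $b=1$, $a=b-\eta$ and
$a=b-1+\eta$. Put $A=T^s\cap Q$ and $B=T^d\cap Q$.

On $J_0$ and $J_1$ the ray meets $K$ only at its start, since $K(0)$ does not
lie between two other points of $K$. On $J_A$ the arc $\arc{ab}$ is too small
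to contain a strong point, and on $J_B$ the same is true of $\arc{ba}$. So
\eqref{eq:sides} holds. The translation $(a,b)\mapsto(a+1,b+1)$ takes $J_0$ to
$J_1$, and hence $\xi_1=\lambda\xi_0$.

The interior of $Q$ maps injectively to $K\times K$, so $A\cap B$ is finite by
Lemma~\ref{lem:weights}. Put $\omega(z)=1$ if $z$ begins a regular essential
alternating quadrisecant, and $\omega(z)=2n(z)$ otherwise. By
Corollary~\ref{cor:phi} and Lemma~\ref{lem:weights}, these weights satisfy the
hypothesis of Proposition~\ref{prop:count}. A quadrisecant $abcd$ contributes
to the weight of at most two points, corresponding to $(a,b)$ and $(d,c)$. It
contributes $1$ if it is regular and $2$ if it is not. By
Lemma~\ref{lem:genus} and Proposition~\ref{prop:count},
\[
2g\le\dist(\xi_0,\lambda\xi_0)\le\sum_z\omega(z)\le2(N+N_0).\qedhere
\]
\end{proof}

\section{The unknotting number}\label{sect:unknot}

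We now apply Proposition~\ref{prop:count} with a different metric space. Let
$X$ be the set of knot types, the distance being the least number of crossing
changes leading from one to another. To a secant $ab$ we will assign the knot
obtained by following $K$ as far as $b$ and then leaving along the ray.

A tame arc properly embedded in a ball has a knot type, obtained by closing
it up along the boundary. We use the standard fact that a proper arc in a
convex body is unknotted if it consists of an arc on which some linear
function is strictly monotone, followed by a straight segment. (Such an arc
has at most one bridge.)

\begin{proof}[Proof of Theorem~\ref{thm:unknot}]
We may assume that there are finitely many alternating quadruples.

\emph{Opening the knot.} Let $p$ be a point of $K$ farthest from the origin.
For $x\in K$ we have $|x+p|^2\le4|p|^2-|x-p|^2$. So the distance from $-p$
has a unique maximum on $K$, at $p$, and falls off at least quadratically
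there. As $K$ is piecewise smooth, this distance is strictly monotone along a
short arc on each side of $p$. A closed ball $\Omega$ about $-p$, of radius
slightly less than $2|p|$, therefore meets $K$ in a single proper arc. The
rest of $K$ has just one maximum of the distance and is unknotted in the
complementary ball of $S^3$, so $K\cap\Omega$ has the knot type of $K$.
Choose the radius so that no point of an alternating quadruple lies on
$\bdry\Omega$, and reparametrize $K\cap\Omega$ as an arc $K[0,1]$.

Since $K$ is piecewise smooth, it is a Lipschitz graph near each of its
points, so each point has arbitrarily small boxes about it. By compactness
there is $\delta>0$ such that every ball of radius $2\delta$ centered on $K$
lies in a box of diameter less than $|K(0)-K(1)|$. Such a box meets $K[0,1]$
in a connected set. Choose $\eta\in(0,1/2)$ so that subarcs of $K[0,1]$ of
parameter length $2\eta$ have diameter less than $\delta$, and put
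\[
Q=\{(a,b):0\le a\le b-\eta,\ \ b\le1\}.
\]
For $z=(a,b)\in Q$, let $v_z$ be the unit vector pointing from $K(a)$ to
$K(b)$, and let $\tau_z=\Omega\cap\{K(b)+tv_z:t\ge\delta\}$. Define compact
sets
\[
A=\{z\in Q:\tau_z\text{ meets }K[0,a]\},\qquad
B=\{z\in Q:\tau_z\text{ meets }K[a,b]\}.
\]
Let $J_0$ be the part of $\bdry Q$ with $b\le2\eta$, and let $J_1$ be the
side $b=1$. Let $J_A$ and $J_B$ be the remaining arcs, on $a=b-\eta$ and on
$a=0$ respectively. By the choice of $\eta$, both sets miss $J_0$, and $B$
misses $J_A$. On $J_1$ the set $\tau_z$ is empty. Finally $A$ misses $J_B$,
since $K(a)\notin\tau_z$. So \eqref{eq:sides} holds.

\emph{The function $\varphi$.} Let $\Gamma(b,v)$ be $K[0,b]$ followed by the
segment from $K(b)$ to $\bdry\Omega$ in direction $v$. For $b=1$ we only use
outward directions, and the segment is a point. For fixed $b$ this is an
embedded arc for almost every $v$.

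Given $z=(a,b)$, take a box $C$ as above containing the $2\delta$-ball about
$K(b)$. Shrink it slightly, so that its boundary contains neither the far end
of $\Gamma(b,v_z)$ nor any point of an alternating quadruple. Consider the
embedded arcs $\Gamma(b',v')$ with $(b',v')$ near $(b,v_z)$. Each of them
meets the convex body $C\cap\Omega$ in a single unknotted arc. Its knot type
is therefore determined by its part outside $C$. This part consists of a
fixed subarc of $K$ and a segment close to $\tau_z\setm C$, either of which
may be empty.

If $z\notin A\cup B$, these two pieces stay apart, so all the arcs in
question have the same knot type. Call it $\varphi(z)$. The function
$\varphi$ is then locally constant. Its value on $J_1$ is the type of $K$.
Its value on $J_0$ is the unknot, because there $K[0,b]$ lies in a box, and
so a linear function is strictly monotone on it.

\emph{The points of $A\cap B$.} A point $z=(a,b)\in A\cap B$ gives an
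alternating quadruple $abcd$ in $K[0,1]$, in which $b$ has the largest of the
four parameters. In $dcba$ the second point does not have the largest
parameter. So different points of $A\cap B$ give different quadrisecants,
even after reversal, and $|A\cap B|$ is at most the number of alternating
quadrisecants.

By hypothesis $abcd$ is regular. Its side functions at $c$ and $d$ give
functions $r_A$ and $r_B$ near $z$, vanishing on $A$ and $B$ respectively.
Their common zeros give alternating quadruples, so $z$ is an isolated common
zero. In the description of $\Gamma(b',v')$ above, the two pieces outside $C$
now come together only at those of the points $c,d$ which lie outside $C$.
By Lemma~\ref{lem:side}(2), at each such point they form one crossing,
determined by the sign of $r_A$ or $r_B$. Changing one sign thus alters the
knot type by at most one crossing change, and $z$ is ordinary.
Proposition~\ref{prop:count} now shows that the unknotting number of $K$ is at
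most $|A\cap B|$.
\end{proof}

\section{Knots with few alternating quadrisecants}\label{sect:examples}

G.T.~Jin and S.~Park~\cite{JP} showed that a hexagonal trefoil has exactly
three quadrisecants, all alternating. With one more edge we can manage with
two alternating quadrisecants.

\begin{proposition}\label{prop:heptagon}
There is a generic heptagonal trefoil with exactly two alternating
quadrisecants.
\end{proposition}

\begin{proof}
Take the vertices
\begin{gather*}
v_1=(5,0,-1),\quad v_2=(-1,0,-1),\quad v_3=(1,0,7),\quad v_4=(0,1,-7),\\
v_5=(0,-1,1),\quad v_6=(0,5,1),\quad v_7=(-8,-5,5),
\end{gather*}
and the edges $e_i=\overline{v_iv_{i+1}}$, with indices modulo $7$. We show
that any sufficiently close generic heptagon $H$ will do.

Project by $(x_1-x_2,x_3)$, with height $x_1+x_2$. There are six crossings:
$e_1$ passes over $e_4$, $e_5$ over $e_2$, $e_2$ over $e_7$, and $e_3$ over
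each of $e_7,e_5,e_1$. A Reidemeister move removes the two crossings on
$e_7$. The four arcs of the remaining diagram, in order starting with the one
through $v_1$, have the Fox $3$-coloring $0,2,1,2$. A $3$-colorable knot with
a four-crossing diagram is a trefoil.

By Lemma~\ref{lem:generic}, an alternating quadrisecant of $H$ crosses four
different edges at interior points. Two of them must be adjacent, say
$e_{i-1}$ and $e_i$. The line then lies in the plane $\Pi_i$ of points
$v_i+s(v_{i-1}-v_i)+t(v_{i+1}-v_i)$, and passes through points $(s_0,0)$ and
$(0,t_0)$ with $0<s_0,t_0<1$. Its other two points are among those where the
path $v_{i+2}v_{i+3}v_{i+4}v_{i+5}$ crosses $\Pi_i$. Call them $(s,t)$ and
$(s',t')$, in the order of this path. Direct the line from $(s_0,0)$ to
$(0,t_0)$. Alternation means that $(s_0,0)$ and $(s,t)$ both precede
$(0,t_0)$ and $(s',t')$, and so it requires
\begin{equation}\label{eq:test}
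s>0,\qquad t'>0,\qquad s>s'.
\end{equation}
Before perturbation no $\Pi_i$ contains a fourth vertex, and the crossing
points are as follows, in order.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|lll}
\Pi_1& e_3:(-\frac18,\frac{25}{24})& e_4:(\frac17,\frac{11}{21})&\\
\Pi_2& e_4:(\frac14,-\frac14)& e_5:(\frac1{12},\frac14)&
       e_6:(-\frac23,\frac12)\\
\Pi_3& e_5:(\frac25,\frac15)& e_6:(\frac{19}4,-\frac52)&\\
\Pi_4& e_7:(-\frac{11}{29},\frac{50}{29})& e_1:(\frac15,\frac25)&\\
\Pi_5& e_7:(-\frac1{26},-\frac{11}{78})& e_1:(\frac14,\frac1{12})&
       e_2:(-\frac14,\frac14)\\
\Pi_6& e_1:(\frac53,-\frac12)& e_2:(\frac{20}{27},\frac1{18})&
       e_3:(\frac{76}{87},-\frac2{29})\\
\Pi_7& e_2:(\frac3{10},\frac25)& e_3:(\frac{25}{81},\frac{38}{81})&
\end{array}
\]
Condition \eqref{eq:test} leaves the three pairs in $\Pi_2$, and the pair
$e_1,e_2$ in each of $\Pi_5$ and $\Pi_6$. The pair $e_4,e_6$ in $\Pi_2$ gives
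$s_0=-1/18$ and is excluded. All these exclusions are by strict inequalities,
so they hold for $H$. The remaining candidates give only the lines
$\Pi_2\cap\Pi_5$ and $\Pi_2\cap\Pi_6$. Before perturbation, the first is the
$x_3$-axis, which crosses $e_4,e_1,e_5,e_2$ in this order. The second joins
$(4,0,-1)$ to $(-4,0,3)$, and crosses $e_1,e_5,e_2,e_6$ in this order. Both
are alternating. Both persist, since two planes meeting in a line continue to
do so after a perturbation.
\end{proof}

It remains to form connected sums without creating new alternating
quadrisecants.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of a generic polygon $H$. If $U$ is a sufficiently small
ball about $v$, there are no distinct points $a,b,c\in H\setm\{v\}$ and
$d\in U$, lying in this order on a line, with $c$ between $a$ and $b$ on the
open arc $H\setm\{v\}$.
\end{lemma}

\begin{proof}
In such a configuration no two of $a,b,c$ lie on one edge. Otherwise all three
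would, by Lemma~\ref{lem:generic}(1), and $b$ would be between $a$ and $c$ on
the arc. Since $c$ is between $a$ and $b$, it follows that $c$ is not on an
edge incident to $v$. Suppose that there are such configurations with
$d\to v$. Pass to a convergent subsequence with $a,b,c$ on three fixed edges.
The limit of $c$ is not $v$. Neither are the limits of $a$ and $b$, which are
farther from $d$. By Lemma~\ref{lem:generic}(2), one of the three edges, say
$e$, is incident to $v$. The limit line then contains $e$, so all three limit
points lie on $e\setm\{v\}$. But this set meets only one edge other than $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $H$ be the heptagon of Proposition~\ref{prop:heptagon} or a triangle, and
let $v$ be a vertex of its convex hull. Choose affine coordinates in which
$v=0$, the edges at $v$ lie along the positive $x_1$- and $x_2$-axes, and
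$f=x_1+x_2$ is positive on $H\setm\{v\}$. Take $U$ as in
Lemma~\ref{lem:vertex}, and small enough to miss the lines of the alternating
quadrisecants of $H$. For small $\eps>0$ the projective map
\[
\Phi(x)=\frac{\eps x}{f(x)-\eps}
\]
is an involution of the half-space $\{f>\eps\}$ which takes segments to
segments. Let $H_\eps$ be the arc $H\cap\{f\ge\eps/(1-\eps)\}$. Then
$\Phi(H_\eps)$ is a polygonal arc joining $(1,0,0)$ and $(0,1,0)$, and
otherwise lying in $\{f<1\}$. It consists of two segments on the axes and a
part which shrinks to the origin as $\eps\to0$.

Take a regular planar polygon with $n+2$ sides. At each corner choose affine
coordinates on $\R^3$ in which the corner is the origin and the midpoints of
its two sides are $(1,0,0)$ and $(0,1,0)$. Replace the two half-sides by
$\Phi(H_\eps)$, using the heptagon at $n$ corners and the triangle at the
other two. Call the result $K$. For small $\eps$, in the coordinates of any
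corner, the part of $K$ outside the arc at that corner lies in a bounded
subset of $\{f>1\}$, with a bound independent of $\eps$. So the planes $f=1$
exhibit $K$ as a connected sum of $n$ trefoils, each of either handedness.
Moreover $\Phi(K)$ consists of $H_\eps$ and an arc in $U$, once $\eps$ is
small enough.

Let $abcd$ be an alternating quadruple of $K$. Choose a corner whose arc
contains $b$, and apply the corresponding $\Phi$, keeping the names of the
points. Those on $H_\eps$ are the ones in a certain half-space. They therefore
form one of the sets $\{a,b\}$, $\{a,b,c\}$, $\{b,c,d\}$ or $\{a,b,c,d\}$. The
first is impossible, since $\{a,b\}$ would not separate $c$ from $d$. In the
second case $d\in U$, and $c$ is between $a$ and $b$ on $H_\eps$, contrary to
Lemma~\ref{lem:vertex}. The third case is the second with the line reversed.
So $abcd$ is an alternating quadrisecant of $H$. Conversely, for small $\eps$
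each alternating quadrisecant of $H$ lies on $H_\eps$. Its line misses $U$,
so it gives a regular alternating quadrisecant of $K$. Thus $K$ has exactly
$2n$ alternating quadruples, all regular.

The genus of $K$ is $n$, by additivity. Its unknotting number is at most $n$.
It is at least $n$ by H.~Wendt's theorem~\cite{Wendt} that the unknotting
number bounds the minimal number of generators of the first homology of the
double branched cover, which here is $(\Z/3)^n$.
\end{proof}

Consider the largest constant $\kappa$ such that every knotted curve whose
alternating quadruples are all regular has at least $\kappa g$ of them. We
have shown that $1\le\kappa\le2$. For piecewise smooth curves the same holds
with $u$ in place of $g$. We do not know whether these constants equal $2$,
nor whether the term $N_0$ can be dropped from the Main Theorem.

\end{document}
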